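\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\bn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
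\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Serrin's criterion for FSI]{A short proof of the Ladyzhenskaya-Prodi-Serrin criterion for fluid-structure interaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional incompressible Navier--Stokes equations in a domain bounded by a visco-elastic shell. The Ladyzhenskaya-Prodi-Serrin criterion for this system is due to Breit, Mensah, Schwarzacher and Su. It assumes that the displacement is bounded in $C^1$, and it asserts uniqueness among weak solutions with Lipschitz displacement.

We give a short proof which needs neither assumption on the displacement. It has three steps: {\bf (i)} a duality argument for the heat equation shows that the shell is regular, {\bf (ii)} the regularity of the fluid is then a linear perturbation problem, and {\bf (iii)} a Piola transform gives weak-strong uniqueness. For uniqueness we impose a mild condition on the volume force. An example shows that uniqueness is false for forces which are only square integrable.
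\end{abstract}

\maketitle

\section{Introduction}

Consider a weak solution of the three-dimensional Navier--Stokes equations on a time interval $I=(0,T)$. By the theorems of Prodi \cite{Pr}, Serrin \cite{Se} and Ladyzhenskaya \cite{La}, it is regular and unique as soon as
\begin{equation}\label{serrin}
\bv\in L^r(I;L^s),\qquad \tfrac2r+\tfrac3s\le1,\qquad 3<s\le\infty .
\end{equation}
Breit, Mensah, Schwarzacher and Su \cite{BMSS} extended this criterion to a fluid enclosed by a visco-elastic shell. The domain is then an unknown. The energy controls its boundary only in $W^{2,2}$, which does not even make it Lipschitz.

The purpose of this paper is to give a simpler proof of their theorem. \emph{The main observation is that the regularity of the shell can be established first, directly for the weak solution.} After that the geometry may be treated as given, and the remaining regularity problem is linear. The steps are as follows.
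\begin{itemize}
\item {\bf Regularity of the shell.} If $\bv\in L^4(I;L^4)$, then the displacement is continuous in time with values in $W^{9/4,2}\subset C^{1,1/4}$.
\item {\bf The linearized problem.} In such a geometry the system with prescribed convecting field $\bv$ has a strong solution. It is obtained by a Neumann series.
\item {\bf Weak-strong uniqueness.} A relative energy inequality identifies this strong solution with the weak one. The same inequality yields uniqueness.
\end{itemize}

\subsection{Earlier work on fluid-structure interactions}
Weak solutions were constructed in \cite{CDEG} for plates and in \cite{LeRu,MuSc} for shells. The proof in \cite{BMSS} begins with the construction of local strong solutions by a nonlinear fixed-point argument. These are continued by an acceleration estimate in the spirit of \cite{GrHi,Br}, which rests on the Stokes theory in Sobolev multiplier domains from \cite{Br}. They are compared with the weak solution by means of a Bogovskij operator for moving Lipschitz domains. The recent papers \cite{MeNg} on compressible fluids and \cite{BMSS2} on undamped shells build on these tools. None of them is needed here. We use only Sobolev space calculus and the $L^2$-theory of the Stokes system in smooth domains.

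Several ideas below have earlier sources. Regarding the convecting field as a coefficient is classical in fixed domains \cite{Ga00,So}; see \cite{MNR} for rigid bodies. Muha and Schwarzacher \cite{MuSc} gained regularity of the shell by testing with a solenoidal extension. They obtained $L^2(I;W^{2+\sigma,2})$ for $\sigma<1/2$; see also \cite{CMT}. We combine their idea with a smoothing extension and with the parabolic nature of the damped plate equation \cite{ChTr}. The linear coupled system is known to be parabolic in various geometries \cite{Ra,MRR,AMM}. We include a direct proof because we need uniform constants. For plates, two solutions were compared through a Piola transform in \cite{GGP} and by Schwarzacher and Sroczinski \cite{ScSr}; see also \cite{LMN}. Section \ref{sec:ws} carries that method over to shells. The operator $E$ and the Piola transform along normals in Section \ref{sec:pre} are variants of constructions in \cite{LeRu}. The extension of the fluid velocity by the velocity of the structure is taken from \cite{CDEG}.

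\subsection{The fluid-structure interaction problem}
Let $\Omega\subset\R^3$ be a smooth bounded domain. Its boundary is parametrised by a diffeomorphism $\bphi$ defined on the flat torus $\omega=\R^2/\mathbb Z^2$, and $\bn$ is the outer unit normal. A displacement $\eta$ determines the surface $\bphi_\eta=\bphi+\eta\bn$, which bounds a domain $\Omega_\eta$. Let $\bnu_\eta=\pm\partial_1\bphi_\eta\times\partial_2\bphi_\eta$ point outwards, and write $h|_\eta=h\circ\bphi_\eta$. As in \cite{BMSS} all physical constants equal one. The system is
\begin{equation}\label{fsi}
\left\{\begin{aligned}
&\partial_t\bv+\bv\cdot\nabla\bv-\Delta\bv+\nabla\pi=\bff,\qquad\Div\bv=0&&\text{in }\Omega_{\eta(t)},\\
&\partial_t^2\eta-\Delta\partial_t\eta+\Delta^2\eta+\tau_\eta(\bv,\pi)=g,\qquad\bv|_\eta=\partial_t\eta\,\bn&&\text{on }\omega,\\
&(\bv,\partial_t\eta,\eta)(0)=(\bv_0,\eta_*,\eta_0).
\end{aligned}\right.
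\end{equation}
Here $\tau_\eta(\bv,\pi)=\bn\cdot(\nabla\bv-\pi\mathbb I)|_\eta\,\bnu_\eta$ is the force encoded in the weak formulation of \cite{BMSS}. The symmetric stress tensor is covered by Remark \ref{rem:sym}. Let $L$ be the width of a tubular neighbourhood of $\partial\Omega$. Throughout, the data are those of \cite[Theorem 6.1]{BMSS}:
\begin{equation}\label{data}
\begin{gathered}
\bff\in L^2(I;L^2_{\rm loc}(\R^3)),\quad g\in L^2(I\times\omega),\quad\eta_0\in W^{3,2}(\omega),\quad\|\eta_0\|_{L^\infty}<L,\\
\eta_*\in W^{1,2}(\omega),\quad\bv_0\in W^{1,2}(\Omega_{\eta_0}),\quad\Div\bv_0=0,\quad\bv_0|_{\eta_0}=\eta_*\bn.
\end{gathered}
\end{equation}

\subsection{Main result}
Weak and strong solutions are defined in Section \ref{ssec:sol}. The energy inequality is part of the definition.

\begin{theorem}\label{thm:main}
Let $(\bv,\eta)$ be a weak solution of \eqref{fsi} with data \eqref{data}, and suppose that \eqref{serrin} holds.
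\begin{itemize}
\item[(a)] Then $(\bv,\eta)$ is a strong solution on the whole interval $I$.
\item[(b)] It is the only weak solution with these data, provided that for every $\ell<L$
\begin{equation}\label{force}
f^*:=\esssup_{|z|<\ell}|\bff(\cdot,\bphi+z\bn)\cdot\bn|\in L^1(I;L^2(\omega)).
\end{equation}
\end{itemize}
\end{theorem}

The range of exponents is that of \cite[(1.1) and Theorem 4.1]{BMSS}. Theorems 1.1 and 6.1 of \cite{BMSS} assume in addition that $\eta\in L^\infty(I;C^1(\omega))$, and they restrict the competitors in (b) to displacements in $L^\infty(I;C^{0,1}(\omega))$. The removal of this restriction is posed there as an open problem.

\begin{remark}[The volume force]\label{rem:force}
Condition \eqref{force} holds, for instance, if $\bff\in L^1(I;W^{1,2}_{\rm loc})$ or $\bff\in L^1(I;L^\infty_{\rm loc})$. It does not appear in \cite{BMSS}, but \emph{without a condition of this kind the uniqueness statement is false}. Proposition \ref{prop:ex} gives two strong solutions with smooth displacements and the same data \eqref{data}. The estimate in \cite[Theorem 5.1]{BMSS} contains the norm of $\bff_1-\bff_2\circ\Phi$, where $\Phi$ maps one fluid domain onto the other. So it gives uniqueness when $\bff_1=\bff_2\circ\Phi$, rather than when $\bff_1=\bff_2$. In that sense we too obtain uniqueness for all square integrable forces; see Remark \ref{rem:matched}.
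\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the geometric tools and the relative energy inequality. The three steps occupy Sections \ref{sec:shell}--\ref{sec:ws}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and give the counterexample, which plays no role in the proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
We write $H^a=W^{a,2}$, $L^pX=L^p(I;X)$, $H^1X=H^1(I;X)$ and $CX=C(\overline I;X)$. The spatial $L^p$-norm $\|\cdot\|_p$ and the $L^2$-product $\ip\cdot\cdot$ are taken over the set on which the function lives, which may depend on time. On $\omega$ we use the following standard facts.
\begin{itemize}
\item $H^2$ is stable under smooth superposition, and its elements multiply $H^a$ for $|a|\le2$.
\item $H^a\cdot H^b\subset H^c$ if $0\le c\le\min\{a,b\}$ and $c<a+b-1$.
\item $L^2H^{a+1}\cap H^1H^{a-1}\subset CH^a\cap L^4H^{a+1/2}$.
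\end{itemize}
After lowering $r$ we may assume that $\frac2r+\frac3s=1$, so that $r<\infty$. On a fixed Lipschitz domain in $\R^3$, the inequalities of H\"older and Gagliardo--Nirenberg give
\begin{equation}\label{holder}
\|h_1h_2\|_{L^2L^2}\le\|h_1\|_{L^rL^s}\|h_2\|_{L^{2s/3}L^{2s/(s-2)}}\lesssim\|h_1\|_{L^rL^s}\|h_2\|_{L^\infty L^2\cap L^2H^1}.
\end{equation}
Condition \eqref{serrin} enters the proof only through this inequality.

\subsection{Variable domains}
Near $\partial\Omega$ we use the coordinates $\Theta(y,z)=\bphi(y)+z\bn(y)$, $|z|<L$, with Jacobian $J=|\det\nabla\Theta|>0$. Functions on $\omega$, including $\bn$, are extended constantly in $z$. In these coordinates $\Omega_\eta$ is given by $z<\eta(y)$, and
\[
\bnu_\eta=\big(J\nabla(z-\eta)\big)\big|_\eta,\qquad\bn\cdot\bnu_\eta=J|_\eta=:J_\eta .
\]
We fix $\ell<L$ such that all displacements under consideration satisfy $\sup|\eta|<\ell$, and put $\kappa=(L-\ell)/2$. We also fix a cut-off $\chi=\chi(z)\in C_c^\infty(-\ell-\kappa,\ell+\kappa)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\ell,\ell]$. Constants may always depend on $\bphi$, $\ell$ and $T$.

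Let $\eta\in H^2(\omega)$, so that $\nabla\eta\in L^q$ for all $q<\infty$. For $\bF\in W^{1,p}(\Omega_\eta)$ with $p>1$, the trace $\bF|_\eta$ exists along almost every normal line. Multiplying by $\min\{1,(\eta-z)/\varepsilon\}$ and letting $\varepsilon\to0$ gives the Gauss formula
\begin{equation}\label{gauss}
\int_{\Omega_\eta}\Div\bF\dd x=\int_\omega\bF|_\eta\cdot\bnu_\eta\dd y .
\end{equation}
The same cut-off shows that extension by zero commutes with differentiation if $\bF|_\eta=0$. This includes time derivatives when $\partial_t\eta$ and $\nabla\bF$ belong to $L^2L^2$.

We call $(\bw,\theta)\in H^1(\Omega_\eta)\times H^1(\omega)$ \emph{admissible} for $\eta$ if $\Div\bw=0$ and $\bw|_\eta=\theta\bn$. In this case $\int_\omega J_\eta\theta=0$ by \eqref{gauss}. Moreover, the extension of $\bw$ by $\theta\bn$ belongs to $H^1(\Omega_\ell)$. Since $\Omega_\ell$ is a fixed smooth domain, we have
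\begin{equation}\label{GN}
\|\bw\|_q\lesssim(\|\bw\|_2+\|\theta\|_2)^{1-a}(\|\bw\|_{H^1}+\|\theta\|_{H^1})^a,\qquad a=\tfrac32-\tfrac3q,\quad2\le q\le6,
\end{equation}
with a constant independent of $\eta$.

\subsection{Extensions}
For a field $\mathbf a=(\mathbf a',a_3)$ in the variables $(y,z)$ put $[\mathbf a]=J^{-1}\nabla\Theta\,\mathbf a$. Then $\Div[\mathbf a]=J^{-1}\Div_{y,z}\mathbf a$ and $[(0,b)]=b\bn/J$. For $b$ with mean zero on $\omega$ we define
\[
Eb=[(-\chi'\nabla\Delta^{-1}b,\ \chi b)].
\]
This field is solenoidal in $\R^3$ and equals $b\bn/J$ for $|z|\le\ell$. The operator $E$ is bounded from $H^k(\omega)$ to $H^k(\R^3)$ for all integers $k\ge0$.

We also need an extension which gains half a derivative. Let $\Lambda=(1-\Delta)^{1/2}$, and let $\beta\in C_c^\infty(-\kappa,\kappa)$ equal $1$ near $0$. Put $Pb(\cdot,\sigma)=\beta(\sigma\Lambda)b$. Then $Pb=0$ for $|\sigma|\ge\kappa$, while $Pb=b$ and $\partial_\sigma Pb=0$ at $\sigma=0$. By Plancherel's theorem
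\begin{equation}\label{P}
\|\partial_\sigma^iPb\|_{L^2_\sigma H_y^{a-i}}\lesssim\|b\|_{H^{a-1/2}},\qquad a\in\R,\quad i=0,1,2,\dots
\end{equation}
In particular $P$ maps $H^{a-1/2}(\omega)$ to $H^a(\omega\times\R)$ for $a\ge0$.

\subsection{The Piola transform}
Let $\eta_1,\eta_2$ be displacements. Let $\rho$ be a function on $\Omega_{\eta_1}$, supported in $\{z\ge-\ell-\kappa\}$, with $\rho|_{\eta_1}=\eta_2-\eta_1$ and $|\partial_z\rho|\le\frac12$. We assume that either $\rho\in W^{2,4}$ or $\rho=\chi\delta$ with $\delta\in H^2(\omega)$. The map $\Phi=\mathrm{id}+\rho\bn$ is increasing on each normal line, so it is a homeomorphism from $\Omega_{\eta_1}$ onto $\Omega_{\eta_2}$. We write $\wt h=h\circ\Phi$ and
\[
j=\det\nabla\Phi=(1+\partial_z\rho)\wt J/J,\qquad\mathbf M=j(\nabla\Phi)^{-1},\qquad\cT\bu=\mathbf M\wt\bu .
\]
As $j$ is bounded from above and below, $\|\wt h\|_p\approx\|h\|_p$, even if $\Phi$ is not Lipschitz. Put $|h|_1=|h|+|\nabla h|$.

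\begin{lemma}\label{lem:piola}
For $\bu\in H^1(\Omega_{\eta_2})$ we have
\begin{equation}\label{piola}
\Div\cT\bu=j\,\wt{\Div\bu},\qquad(\cT\bu)|_{\eta_1}\cdot\bnu_{\eta_1}=\bu|_{\eta_2}\cdot\bnu_{\eta_2}.
\end{equation}
If $\bu|_{\eta_2}=\xi\bn$, then $(\cT\bu)|_{\eta_1}=(J_{\eta_2}/J_{\eta_1})\xi\bn$. Allowing $\rho$ and $\bu$ to depend on time, we have pointwise
\begin{align}
|\cT\bu-\wt\bu|&\lesssim|\rho|_1|\wt\bu|,\label{T0}\\
|\nabla\cT\bu-\wt{\nabla\bu}|&\lesssim(1+|\rho|_1)|\rho|_1\wt{|\bu|_1}+|\nabla^2\rho||\wt\bu|,\label{T1}\\
|\partial_t\cT\bu-\wt{\partial_t\bu}|&\lesssim|\rho|_1|\wt{\partial_t\bu}|+(1+|\rho|_1)|\partial_t\rho|\wt{|\bu|_1}+|\nabla\partial_t\rho||\wt\bu|.\label{Tt}
\end{align}
\end{lemma}

\begin{proof}
By approximation we may assume that $\rho$ and $\bu$ are smooth. The matrix $\mathbf M^\intercal$ is the cofactor matrix of $\nabla\Phi$. Its rows are solenoidal, and it maps $\bnu_{\eta_1}$ to $\bnu_{\eta_2}$ because $\bphi_{\eta_2}=\Phi\circ\bphi_{\eta_1}$. This gives \eqref{piola}. From $\nabla\Phi\,\bn=(1+\partial_z\rho)\bn$ we get $\mathbf M\bn=(\wt J/J)\bn$, which gives the trace. The last term in $\nabla\Phi=\mathbb I+\rho\nabla\bn+\bn\otimes\nabla\rho$ has rank one. Hence $\mathbf M-\mathbb I$ is a polynomial in $(\rho,\nabla\rho)$ with smooth coefficients, without constant term, and \emph{affine} in $\nabla\rho$. The three bounds now follow from the chain rule.
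\end{proof}

\subsection{Solutions and relative energy}\label{ssec:sol}
For given $(\bv,\eta)$ we write $D_t=\partial_t+\bv\cdot\nabla$ and
\begin{align*}
\mathcal F(\bW)&=\ip{\bv_0}{\bW(0)}+\int_I\ip{\bv}{D_t\bW}-\ip{\nabla\bv}{\nabla\bW}+\ip{\bff}{\bW}\dd t,\\
\mathcal S(\xi)&=\ip{\eta_*}{\xi(0)}+\int_I\ip{\partial_t\eta}{\partial_t\xi}-\ip{\nabla\partial_t\eta}{\nabla\xi}-\ip{\Delta\eta}{\Delta\xi}+\ip g\xi\dd t .
\end{align*}
Energy and dissipation are $\mathcal E(\bw,\theta,\delta)=\frac12(\|\bw\|_2^2+\|\theta\|_2^2+\|\Delta\delta\|_2^2)$ and $\mathcal D(\bw,\theta)=\|\nabla\bw\|_2^2+\|\nabla\theta\|_2^2$. A \emph{test pair} is a pair $(\bW,\xi)$ which is admissible for $\eta(t)$ for a.e.\ $t$ and satisfies
\begin{equation}\label{test}
\bW\in L^4H^1,\qquad\partial_t\bW\in L^2L^{3/2},\qquad\xi\in L^2H^2\cap H^1L^2 .
\end{equation}

\begin{definition}\label{def:sol}
We call $(\bv,\eta)$ a \emph{weak solution} of \eqref{fsi} if the following holds.
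\begin{itemize}
\item[(a)] We have $\eta\in L^\infty H^2$, $\sup|\eta|<L$ and $\eta(0)=\eta_0$. Both $\bv$ and $\partial_t\eta$ belong to $L^\infty L^2\cap L^2H^1$, and $(\bv,\partial_t\eta)$ is admissible for a.e.\ $t$.
\item[(b)] For all test pairs with $\bW\in C^\infty(\overline I\times\R^3)$ solenoidal and zero near $t=T$,
\begin{equation}\label{weak}
\mathcal F(\bW)+\mathcal S(\xi)=0 .
\end{equation}
\item[(c)] For a.e.\ $t$,
\[
\mathcal E(\bv,\partial_t\eta,\eta)(t)+\int_0^t\mathcal D(\bv,\partial_t\eta)\le\mathcal E(\bv_0,\eta_*,\eta_0)+\int_0^t\ip\bff\bv+\ip g{\partial_t\eta}.
\]
\end{itemize}
It is a \emph{strong solution} if, in addition, \eqref{fsi} holds almost everywhere with some pressure $\pi$, and
\begin{equation}\label{strong}
\bv\in L^2H^2\cap L^\infty H^1,\quad\partial_t\bv\in L^2L^2,\quad\pi\in L^2H^1,\quad\eta\in L^2H^4\cap H^1H^2\cap H^2L^2 .
\end{equation}
\end{definition}

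By (a), $\eta$ is continuous on $\overline I\times\omega$. For a strong solution, $\eta\in CH^3$ and $\partial_t\eta\in CH^1$.

\begin{remark}
These are Definitions 2.5 and 2.6 of \cite{BMSS} in the form in which they are used there. The printed definition asks $\xi$ to be smooth as well. However, $\xi$ is the trace of $\bW$ on a rough surface, and \cite[Section 5]{BMSS} tests with pairs of finite regularity, as do \cite{LeRu,ScSr}. The energy inequality is taken from the same section. We do not normalise mean values on $\omega$, since the conserved quantity is the volume of $\Omega_\eta$.
\end{remark}

\begin{lemma}\label{lem:rel}
Let $(\bv,\eta)$ be a weak solution and $(\bW,\xi)$ a test pair.
\begin{itemize}
\item[(a)] If $(\bW,\xi)$ vanishes near $t=T$, then \eqref{weak} holds.
\item[(b)] Let $\zeta\in L^2H^4\cap H^1H^2$ and $(\bW,\xi,\zeta)(0)=(\bv_0,\eta_*,\eta_0)$. Put $\bw=\bv-\bW$, $\theta=\partial_t\eta-\xi$ and $\delta=\zeta-\eta$. Then for a.e.\ $t$
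\begin{equation}\label{rel}
\mathcal E(\bw,\theta,\delta)(t)+\int_0^t\mathcal D(\bw,\theta)\le-\int_0^t\cR,
\end{equation}
where
\[
\cR=\ip{D_t\bW-\bff}{\bw}+\ip{\nabla\bW}{\nabla\bw}+\ip{\partial_t\xi-\Delta\xi+\Delta^2\zeta-g}{\theta}+\ip{\Delta\delta}{\Delta(\xi-\partial_t\zeta)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first approximate $(\bW,\xi)$ by pairs with smooth $\bW$. Multiplication by $J_\eta^{\pm1}$ is bounded on $L^2H^2\cap H^1L^2$. So $b=J_\eta\xi$ lies in this space, and it has mean zero. The field $\bW^0=\bW-Eb$ has zero trace, and we extend it by zero. Its Piola transform with $\rho=\varepsilon\chi$ is solenoidal, vanishes for $z>\eta-\varepsilon$, and tends to $\bW^0$ as $\varepsilon\to0$. Now reflect at $t=0,T$ and mollify in space-time. As $\eta$ is uniformly continuous, we obtain smooth solenoidal fields $\bW_n^0\to\bW^0$ which vanish near the shell. With mollifications $b_n$ of $b$, the test pairs $(\bW_n^0+Eb_n,\,b_n/J_\eta)$ converge to $(\bW,\xi)$ in the norms \eqref{test}.

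The fields converge in $L^2L^3(\R^3)$ and their time derivatives in the dual space. Hence they also converge in $CL^2(\R^3)$. By \eqref{GN} we have $\bv\in L^2L^6$ and $|\bv|^2\in L^{4/3}L^2$. So we can pass to the limit in \eqref{weak}, which proves (a).

For (b) we use three identities, valid for a.e.\ $t$:
\begin{align*}
\big[\ip\bv\bW+\ip{\partial_t\eta}\xi\big]_0^t&=\int_0^t\ip\bv{D_t\bW}-\ip{\nabla\bv}{\nabla\bW}+\ip\bff\bW\\
&\quad+\int_0^t\ip{\partial_t\eta}{\partial_t\xi}-\ip{\nabla\partial_t\eta}{\nabla\xi}-\ip{\Delta\eta}{\Delta\xi}+\ip g\xi,\\
\tfrac12\big[\|\bW\|_2^2+\|\xi\|_2^2\big]_0^t&=\int_0^t\ip\bW{D_t\bW}+\ip\xi{\partial_t\xi},\\
\big[\tfrac12\|\Delta\zeta\|_2^2-\ip{\Delta\eta}{\Delta\zeta}\big]_0^t&=\int_0^t\ip{\Delta\delta}{\Delta\partial_t\zeta}-\ip{\partial_t\eta}{\Delta^2\zeta}.
\end{align*}
The first is (a) with a cut-off in time. For smooth $h$, formula \eqref{gauss} gives $\frac{\mathrm d}{\mathrm dt}\int_{\Omega_\eta}h=\int_{\Omega_\eta}D_th$. This proves the second identity for smooth $\bW$, and the general case follows by the approximation above. The third follows by Fourier expansion. Add the last two identities to the energy inequality and subtract the first. The result is \eqref{rel}.
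\end{proof}

\section{Regularity of the shell}\label{sec:shell}

With $\alpha=e^{i\pi/3}$, the shell operator is a product of two heat operators:
\[
\partial_t^2-\Delta\partial_t+\Delta^2=(\partial_t-\alpha\Delta)(\partial_t-\bar\alpha\Delta).
\]
It therefore suffices to bound the force exerted by the fluid in a negative norm. In this section constants may depend on the solution and the data.

\begin{proposition}\label{prop:shell}
Let $(\bv,\eta)$ be a weak solution with $\bv\in L^4L^4$. Then
\begin{equation}\label{shellreg}
\eta\in L^2H^{13/4}\cap H^1H^{5/4}\subset CH^{9/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=L^2H^{3/4}\cap H^1H^{-5/4}$, so that $Z\subset CH^{-1/4}\cap L^4H^{1/4}$. We claim that
\begin{equation}\label{claim}
|\mathcal S(\xi)|\lesssim\|\xi\|_Z\qquad\text{for all smooth $\xi$ vanishing near $t=T$.}
\end{equation}

{\bf Step 1:} \emph{The claim implies the proposition.} Given $k\in C_c^\infty(I\times\omega)$, solve the backward heat equation $\partial_t\xi+\alpha\Delta\xi=k$ with $\xi(T)=0$. Since $\operatorname{Re}\alpha>0$, Fourier expansion gives $\|\xi\|_Z\lesssim\|k\|_{L^2H^{-5/4}}$. Extend $\mathcal S$ complex-linearly. Using $\alpha+\bar\alpha=\alpha\bar\alpha=1$ and integrating by parts, we find
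\[
\int_I\!\int_\omega(\partial_t\eta-\bar\alpha\Delta\eta)\,k=\mathcal S(\xi)-\int_I\!\int_\omega g\,\xi-\int_\omega(\eta_*-\bar\alpha\Delta\eta_0)\,\xi(0).
\]
By \eqref{claim} and \eqref{data}, the right-hand side is bounded by a multiple of $\|k\|_{L^2H^{-5/4}}$. Hence $\partial_t\eta-\bar\alpha\Delta\eta\in L^2H^{5/4}$. Taking imaginary and real parts gives \eqref{shellreg}.

{\bf Step 2:} \emph{The test function.} Multiplication by $J_\eta\in L^\infty H^2$ is bounded on $Z$. Indeed, the additional term $\xi\,\partial_tJ_\eta$ is controlled in $L^2L^1\subset L^2H^{-5/4}$. Put $c(t)=\int_\omega J_\eta\xi$ and $b=J_\eta\xi-c$. Then $\|b\|_Z+\|c\|_{H^1(I)}\lesssim\|\xi\|_Z$. On $Q=\omega\times(-\kappa,0)$ consider
\[
\bpsi=(\bpsi',\psi_3)=(-\partial_\sigma P\nabla\Delta^{-1}b,\ Pb).
\]
This field is solenoidal, equals $(0,b)$ at $\sigma=0$, and obeys the same bounds \eqref{P} as $Pb$. We evaluate it at $\sigma=z-\eta$, a substitution with Jacobian one, and set
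\[
\bW=\mathbf G\bpsi:=[(\bpsi',\ \psi_3+\nabla\eta\cdot\bpsi')].
\]
We extend $\bW$ by zero to the rest of $\Omega_\eta$. Then $\Div\bW=0$ and $\bW|_\eta=(b/J_\eta)\bn$. With $N=1+|\nabla\eta|$ we have
\begin{equation}\label{Wpt}
|\bW|_1\lesssim N^2|\bpsi|_1+|\nabla^2\eta||\bpsi|,\qquad
|\partial_t\bW-\mathbf G\partial_t\bpsi|\lesssim|\nabla\partial_t\eta||\bpsi|+|\partial_t\eta|N|\bpsi|_1 .
\end{equation}
On $\omega$ we have $H^{1/4}\subset L^{8/3}$ and $H^{5/4}\subset L^\infty$, while $N^2$ is bounded in $L^8$ and $\nabla^2\eta$ in $L^2$. On $Q$ we have $H^{3/4}\subset L^4$. Therefore \eqref{P} gives
\begin{equation}\label{psi}
\big\|N^2|\bpsi|_1\big\|_2+\big\||\nabla^2\eta|\bpsi\big\|_2\lesssim\|b\|_{H^{3/4}},\qquad\|\bpsi\|_4\lesssim\|b\|_{H^{1/4}}.
\end{equation}
Since $b\in L^\infty H^2$ and $\partial_tb\in L^\infty L^2$, these bounds show that $(\bW,b/J_\eta)$ is a test pair. By Lemma \ref{lem:rel}(a),
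\[
\mathcal S(\xi)=\mathcal S(c/J_\eta)-\mathcal F(\bW).
\]
As $\mathcal S$ is bounded on $L^2H^2\cap H^1L^2$, we have $|\mathcal S(c/J_\eta)|\lesssim\|c\|_{H^1(I)}$. It remains to prove $|\mathcal F(\bW)|\lesssim\|b\|_Z$.

{\bf Step 3:} \emph{The fluid terms.} The functions $|\bv|^2$, $\nabla\bv$ and $\bff$ belong to $L^2L^2$, and $\|\bW\|_{L^2H^1}\lesssim\|b\|_Z$ by \eqref{Wpt} and \eqref{psi}. Since $\nabla\eta_0$ is bounded, $\|\bW(0)\|_2\lesssim\|b(0)\|_{H^{-1/2}}\lesssim\|b\|_Z$. Only the term with $\partial_t\bW$ is left. In two dimensions $L^\infty L^2\cap L^2H^1\subset L^4L^4$, and so
\[
\int_I|\ip\bv{\partial_t\bW-\mathbf G\partial_t\bpsi}|\lesssim\|\bv\|_{L^4L^4}\big(\|\nabla\partial_t\eta\|_{L^2L^2}\|b\|_{L^4H^{1/4}}+\|\partial_t\eta\|_{L^4L^4}\|b\|_{L^2H^{3/4}}\big)\lesssim\|b\|_Z .
\]
Finally, put $\mathbf V(y,\sigma)=(\nabla\Theta^\intercal\bv)(y,\sigma+\eta)$ and $\mathbf U=(\mathbf V'+V_3\nabla\eta,\,V_3)$. Then
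\[
\ip\bv{\mathbf G\partial_t\bpsi}=\int_Q\mathbf U\cdot\partial_t\bpsi .
\]
By the chain rule, $\|\mathbf V\|_{W^{1,p}(Q)}\lesssim\|\bv\|_{H^1}$ for every $p<2$. For $p$ close to $2$ we have $W^{1,p}(Q)\subset H^{7/8}(Q)$. On $\omega$ we have $H^1\cdot H^{7/8}\subset H^{3/4}$. Using \eqref{P} with $a=-3/4$, we obtain
\[
|\ip\bv{\mathbf G\partial_t\bpsi}|\le\|\mathbf U\|_{L^2_\sigma H_y^{3/4}}\|\partial_t\bpsi\|_{L^2_\sigma H_y^{-3/4}}\lesssim\|\bv\|_{H^1}\|\partial_tb\|_{H^{-5/4}}.
\]
Integration in time completes the proof of \eqref{claim}.
\end{proof}

\section{The linearized problem}\label{sec:lin}

We now regard the domain $\Omega_\eta$ and the convecting field $\bv$ as given.

\begin{proposition}\label{prop:lin}
Let $(\bv,\eta)$ be a weak solution satisfying \eqref{serrin} and \eqref{shellreg}. Then the linear problem
\begin{equation}\label{lin}
\left\{\begin{aligned}
&D_t\bW-\Delta\bW+\nabla q=\bff,\qquad\Div\bW=0&&\text{in }\Omega_{\eta(t)},\\
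&\partial_t^2\zeta-\Delta\partial_t\zeta+\Delta^2\zeta+\tau_\eta(\bW,q)=g,\qquad\bW|_\eta=\partial_t\zeta\,\bn&&\text{on }\omega,\\
&(\bW,\partial_t\zeta,\zeta)(0)=(\bv_0,\eta_*,\eta_0)
\end{aligned}\right.
\end{equation}
has a solution $(\bW,q,\zeta)$ on $I$ with the regularity \eqref{strong}.
\end{proposition}

\subsection{A fixed smooth domain}
Let $\gamma\in C^\infty(\omega)$ satisfy $\|\gamma\|_\infty<\ell$ and $\|\gamma\|_{H^{9/4}}\le K$. \emph{In this subsection constants depend on $\gamma$ only through $K$.} The first lemma is the classical Stokes estimate. We recall its proof to keep track of the constant, flattening the boundary by a smoothing extension as in \cite{Br}.

\begin{lemma}\label{lem:stokes}
Let $(\bu,\xi)$ be admissible for $\gamma$ with $\xi\in H^2$, and let $-\Delta\bu+\nabla p=\bF\in L^2(\Omega_\gamma)$. Then
\[
\|\bu\|_{H^2}+\|\nabla p\|_2\lesssim\|\bF\|_2+\|\xi\|_{H^2}.
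\]
\end{lemma}

\begin{proof}
After subtracting $E(J_\gamma\xi)$ we may assume that $\xi=0$. Let $p$ have mean zero. The domains $\Omega_\gamma$ are uniformly Lipschitz, so $\|\bu\|_{H^1}+\|p\|_2\lesssim\|\bF\|_2$. They are smooth, so $(\bu,p)\in H^2\times H^1$. In a half space, compactly supported pairs in $H^2\times H^1$ with $\bu=0$ on the boundary satisfy
\begin{equation}\label{half}
\|\nabla^2\bu\|_2+\|\nabla p\|_2\lesssim\|\Delta\bu-\nabla p\|_2+\|\nabla\Div\bu\|_2 .
\end{equation}
For these three facts see \cite[Chapter IV]{Ga}.

For small $|\sigma|$, the map $(y,\sigma)\mapsto\Theta(y,\sigma+P\gamma(y,\sigma))$ is bounded in $H^{11/4}\subset W^{2,4}\subset C^{1,1/4}$. At $\sigma=0$ it equals $\bphi_\gamma$ and has Jacobian $J_\gamma$. Composing with an affine map, we get at each boundary point a chart $\Psi$ on a half ball of radius $d$ with $\nabla\Psi(0)=\mathbb I$. Thus $\|\nabla\Psi-\mathbb I\|_\infty+\|\nabla^2\Psi\|_3\lesssim d^{1/4}$. Composition with $\Psi$ changes both sides of \eqref{half} by at most
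\[
Cd^{1/4}\big(\|\nabla^2\bu\|_2+\|\nabla\bu\|_6+\|\nabla p\|_2\big).
\]
For $d=d(K)$ small this is absorbed, so \eqref{half} holds for pairs supported in the image of a chart. A partition of unity at scale $d$ adds only a multiple of $\|\bu\|_{H^1}+\|p\|_2$ to the right-hand side.
\end{proof}

Let $I'$ be an interval of length at most one. Let $\mathbb X$ be the space of all $U=(\bu,p,\xi,\zeta)$ on $I'$ such that $(\bu,\xi)$ is admissible for $\gamma$ and
\[
\bu,\xi\in L^2H^2\cap H^1L^2,\qquad p\in L^2H^1,\qquad\zeta\in L^2H^4\cap H^1H^2 .
\]
Let $\mathbb X_0$ be the subspace where $(\bu,\xi,\zeta)$ vanishes initially. We put $\mathbb Y=L^2L^2\times L^2L^2\times L^2H^2$ and
\[
\mathcal LU=\big(\partial_t\bu-\Delta\bu+\nabla p,\ \ \partial_t\xi-\Delta\xi+\Delta^2\zeta+\tau_\gamma(\bu,p),\ \ \partial_t\zeta-\xi\big).
\]

\begin{lemma}\label{lem:maxreg}
The operator $\mathcal L:\mathbb X_0\to\mathbb Y$ has a right inverse whose norm is bounded in terms of $K$.
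\end{lemma}

\begin{proof}
Extend the right-hand side by zero and take the Laplace transform in time. For $\operatorname{Re}\lambda\ge1$ we have to solve
\begin{equation}\label{res}
\lambda\bu-\Delta\bu+\nabla p=\bF,\qquad\lambda\xi-\Delta\xi+\Delta^2\zeta+\tau=G,\qquad\lambda\zeta-\xi=k,
\end{equation}
where $(\bu,\xi)$ is admissible and $\tau=\tau_\gamma(\bu,p)$. We show that there is a unique solution and that
\begin{equation}\label{resest}
|\lambda|\big(\|\bu\|_2+\|\xi\|_2+\|\zeta\|_{H^2}\big)+\|\bu\|_{H^2}+\|p\|_{H^1}+\|\xi\|_{H^2}+\|\zeta\|_{H^4}\lesssim R,
\end{equation}
where $R=\|\bF\|_2+\|G\|_2+\|k\|_{H^2}$. The solution operator is then holomorphic in $\lambda$, and the Paley--Wiener theorem proves the lemma.

Eliminating $\zeta=(\xi+k)/\lambda$ leads to the form
\[
\lambda\ip\bu\bw+\lambda\ip\xi\theta+\ip{\nabla\bu}{\nabla\bw}+\ip{\nabla\xi}{\nabla\theta}+\lambda^{-1}\ip{\Delta\xi}{\Delta\theta}.
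\]
It is coercive on the admissible pairs with second component in $H^2$, so the Lax--Milgram lemma gives a weak solution. Testing with $\theta=0$ yields the first equation, and $(\bu,p)\in H^2\times H^1$ by Lemma \ref{lem:stokes}. The second equation then holds when tested with any $\theta\in H^2$ orthogonal to $J_\gamma$. So it holds up to a multiple of $J_\gamma=-\tau_\gamma(0,1)$, which we remove by adding a constant to $p$. It follows that $\zeta\in H^4$.

To prove \eqref{resest}, put $B^2=\|\bu\|_2^2+\|\xi\|_2^2$ and $R'=R+\|\xi\|_{H^2}$. Testing with $(\bu,\xi)$ gives
\[
\lambda B^2+\mathcal D(\bu,\xi)+\ip{\Delta\zeta}{\Delta\xi}=\ip\bF\bu+\ip G\xi .
\]
Inserting $\xi=\lambda\zeta-k$ in the third term and taking real parts, we get $B\lesssim R$. Inserting $\zeta=(\xi+k)/\lambda$ instead and using $|\lambda B^2+\mathcal D|\ge|\lambda|B^2$, we get $|\lambda|B\lesssim R'$. Lemma \ref{lem:stokes} now bounds $\|\bu\|_{H^2}+\|\nabla p\|_2$ by a multiple of $R'$. Integrating the second equation over $\omega$ gives $|\int_\omega\tau|\lesssim R'$, and this controls the mean value of $p$. Since $\bnu_\gamma\in H^{5/4}$ multiplies $H^{1/2}$, we arrive at
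\[
|\lambda|B+\|\bu\|_{H^2}+\|p\|_{H^1}+\|\tau\|_{H^{1/2}}\lesssim R'.
\]
For a Fourier mode on which $-\Delta=\mu$, the last two equations of \eqref{res} give
\[
(\lambda+\alpha\mu)(\lambda+\bar\alpha\mu)\,\hat\xi=\lambda(\hat G-\hat\tau)-\mu^2\hat k .
\]
Both factors on the left have modulus comparable to $|\lambda|+\mu$. Hence $\mu|\hat\xi|\lesssim|\hat G|+|\hat\tau|+\mu|\hat k|$. We use this for $\mu>M\ge1$, and $B\lesssim R$ for $\mu\le M$, to obtain
\[
\|\xi\|_{H^2}\lesssim MR+M^{-1/4}\|\tau\|_{H^{1/2}}\lesssim MR+M^{-1/4}R'.
\]
For large $M$ this gives $R'\lesssim R$. The bounds for $\zeta$ now follow from \eqref{res}.
\end{proof}

\subsection{The moving domain}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
{\bf Step 1:} \emph{Transformation.} Let $K=\sup_t\|\eta(t)\|_{H^{9/4}}$, $t_0\in\overline I$ and $\varepsilon>0$. By \eqref{shellreg}, a mollification $\gamma$ of $\eta(t_0)$ satisfies $\|\eta(t)-\gamma\|_{H^{9/4}}\le\varepsilon$ for $t$ in a neighbourhood of $t_0$. Moreover $\|\gamma\|_\infty<\ell$ and $\|\gamma\|_{H^{9/4}}\le K$. Let $I'$ be an interval in this neighbourhood. On $\Omega_\gamma$ put
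\[
\rho(t,y,z)=P(\eta(t)-\gamma)(y,z-\gamma(y)).
\]
By \eqref{P} we have $|\rho|_1\le C_K\varepsilon$ on $I'$, and $\rho\in L^2H^{15/4}\cap H^1H^{7/4}\cap CW^{2,4}$. Since $H^{7/4}\subset L^\infty\cap W^{1,3}$ in three dimensions,
\[
a_1:=1+|\nabla^2\rho|+|\partial_t\rho|\in L^2L^\infty,\qquad a_2:=a_1(1+|\nabla^2\rho|)+|\nabla^3\rho|+|\nabla\partial_t\rho|\in L^2L^3 .
\]
For small $\varepsilon$, the function $\rho$ defines $\Phi:\Omega_\gamma\to\Omega_\eta$ and $\cT$ as in Lemma \ref{lem:piola}. For $U\in\mathbb X$ put
\[
\bW=\cT^{-1}\bu,\qquad q=p\circ\Phi^{-1},\qquad m=J_\gamma/J_\eta .
\]
Then $(\bW,m\xi)$ is admissible for $\eta$. Together with $\partial_t\zeta=m\xi$, the equations in \eqref{lin} take the form $(\mathcal L+\mathcal B)U=(\wt\bff,g,0)$, where
\[
\mathcal BU=\begin{pmatrix}
(D_t\bW-\Delta\bW+\nabla q)\circ\Phi-(\partial_t\bu-\Delta\bu+\nabla p)\\
(\partial_t-\Delta)\big((m-1)\xi\big)+\tau_\eta(\bW,q)-\tau_\gamma(\bu,p)\\
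(1-m)\xi
\end{pmatrix}.
\]

{\bf Step 2:} \emph{The operator $\mathcal B$ is small.} Differentiating $\wt\bW=\mathbf M^{-1}\bu$ and $\wt q=p$ gives, with constants depending only on $K$,
\begin{align*}
|\wt{\nabla\bW}-\nabla\bu|&\lesssim\varepsilon|\nabla\bu|+(1+|\nabla^2\rho|)|\bu|,\\
|\wt{\partial_t\bW}-\partial_t\bu|+|\wt{\nabla^2\bW}-\nabla^2\bu|+|\wt{\nabla q}-\nabla p|&\lesssim\varepsilon\big(|\partial_t\bu|+|\nabla^2\bu|+|\nabla p|\big)+a_1|\nabla\bu|+a_2|\bu|.
\end{align*}
We also have $\|m-1\|_{H^2}+\|\bnu_\eta-\bnu_\gamma\|_\infty\lesssim\varepsilon$ and $\|\partial_tm\|_\infty\lesssim\|a_1\|_\infty$. The first line and the trace theorem give
\[
\|\tau_\eta(\bW,q)-\tau_\gamma(\bu,p)\|_2+\|\xi\,\partial_tm\|_2\lesssim\varepsilon\big(\|\bu\|_{H^2}+\|p\|_{H^1}\big)+\|a_1\|_\infty\|\bu\|_{H^1}.
\]
The two lines together bound $\wt{\nabla\bW}$ in $L^\infty L^2\cap L^2H^1$ by a multiple of $\|U\|_{\mathbb X}+\|\bu\|_{L^\infty H^1}$. So \eqref{holder} applies to the convective term. Altogether, with all norms taken over $I'$,
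\[
\|\mathcal BU\|_{\mathbb Y}\le C_K\varepsilon\|U\|_{\mathbb X}+C'\big(\|a_1\|_{L^2L^\infty}+\|a_2\|_{L^2L^3}+\|\bv\|_{L^rL^s}\big)\big(\|U\|_{\mathbb X}+\|\bu\|_{L^\infty H^1}\big).
\]
Here $C'$ may depend on $\gamma$ and $\eta$, but not on $I'$. On $\mathbb X_0$ we have $\|\bu\|_{L^\infty H^1}\le C'\|U\|_{\mathbb X}$, again independently of $I'$.

We first fix $\varepsilon$ in terms of $K$, and with it $\gamma$. Then we shrink the neighbourhood of $t_0$ until the three time integrals are small. By Lemma \ref{lem:maxreg} and a Neumann series, $\mathcal L+\mathcal B$ maps $\mathbb X_0$ onto $\mathbb Y$.

{\bf Step 3:} \emph{Initial values.} Let $I'=(t_1,t_2)$. Prescribe $\zeta_1\in H^3$ and a pair $(\bW_1,\xi_1)$ admissible for $\eta(t_1)$. Put $b=e^{(t-t_1)\Delta}(J_{\eta(t_1)}\xi_1)$. The field $\cT\bW_1-Eb(t_1)$ is solenoidal and lies in $H_0^1(\Omega_\gamma)$. Its evolution $\bu'$ under the Stokes semigroup therefore belongs to $L^2H^2\cap H^1L^2$, see \cite{So}. Thus
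\[
U_1=\big(Eb+\bu',\ 0,\ b/J_\gamma,\ e^{(t-t_1)\Delta}\zeta_1\big)\in\mathbb X
\]
has the required initial values. By Step 2 there is a solution in $U_1+\mathbb X_0$, and the corresponding triple $(\bW,q,\zeta)$ has the regularity \eqref{strong}. Its values at $t_2$ are of the same kind as those at $t_1$, because $\bu,\xi\in CH^1$ and $\zeta\in CH^3$. By compactness, $I$ can be divided into finitely many such intervals $I'$. We solve on them successively.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}

\begin{proposition}\label{prop:ws}
Let $(\bv,\eta)$ be a weak solution, and let $(\bu,\zeta)$ be a strong solution with pressure $p$ and the same data. If \eqref{force} holds, then the two solutions coincide.
\end{proposition}

\begin{proof}
Constants may depend on both solutions. Put $\delta=\zeta-\eta$ and $\rho=\chi\delta$. Let $t_1\in(0,T]$ be maximal such that $|\partial_z\rho|\le\frac12$ on $[0,t_1]$. It suffices to prove that the solutions agree on $[0,t_1]$, since the continuity of $\delta$ then forces $t_1=T$. With $\Phi:\Omega_\eta\to\Omega_\zeta$ and $\cT$ as in Lemma \ref{lem:piola}, set
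\[
\bW=\cT\bu,\qquad m=J_\zeta/J_\eta,\qquad\xi=m\,\partial_t\zeta,\qquad\bw=\bv-\bW,\qquad\theta=\partial_t\eta-\xi .
\]
We use the quantities
\begin{gather*}
X^2=2\mathcal E(\bw,\theta,\delta)+\|\delta\|_2^2,\qquad Y^2=X^2+\mathcal D(\bw,\theta),\\
A=1+\|\bu\|_{H^2}+\|\partial_t\bu\|_2+\|p\|_{H^1}+\|\partial_t\zeta\|_{H^2}+\|\partial_t^2\zeta\|_2+\|\bff\|_{L^2(\Omega_\ell)}+\|f^*\|_2^{1/2}\in L^2(I).
\end{gather*}

{\bf Step 1:} \emph{Basic bounds.} The domains $\Omega_\zeta$ are uniformly Lipschitz and $\bu\in L^\infty H^1$. By Agmon's inequality and interpolation, $\|\bu\|_\infty+\|\bu\|_{W^{1,3}}\lesssim A^{1/2}$. Further, $|j-1|\lesssim|\delta|$, and $\|\rho\|_{W^{1,q}}+\|\rho\|_{H^2}\lesssim\|\delta\|_{H^2}\lesssim\min\{1,X\}$ for all $q<\infty$. So \eqref{T0} and \eqref{T1} give
\begin{equation}\label{Wb}
\|\bW\|_3\lesssim1,\quad\|\nabla\bW\|_2\lesssim A^{1/2},\quad\|\bW-j\wt\bu\|_3\lesssim X,\quad\|\nabla\bW-\wt{\nabla\bu}\|_2\lesssim A^{1/2}X .
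\end{equation}
From \eqref{Tt} we get $\|\partial_t\bW\|_{3/2}\lesssim A+\|\partial_t\delta\|_{H^1}$. Hence $(\bW,\xi)$ is a test pair, and \eqref{rel} holds on $(0,t_1)$. By \eqref{GN}, $\|\bw\|_6\lesssim Y$ and $\|\bw\|_4^2\lesssim X^{1/2}Y^{3/2}$.

Put $e=\xi-\partial_t\zeta=(m-1)\partial_t\zeta$. Since $\|m-1\|_{H^2}\lesssim X$ and $\partial_t\zeta\in L^\infty H^1$, we have $\|e\|_{H^1}\lesssim X$. Moreover $\partial_t\delta=-\theta-e$ and $|\partial_tm|\lesssim|\partial_t\delta|+|\delta||\partial_t\zeta|$. Therefore
\begin{equation}\label{eb}
\|\partial_t\delta\|_2\lesssim X,\qquad\|\partial_t\delta\|_{H^1}\lesssim Y,\qquad\|e\|_{H^2}+\|\partial_te\|_2\lesssim AX .
\end{equation}

{\bf Step 2:} \emph{The remainder.} Apply $\cT$ to the rows of $\bS=\nabla\bu-p\mathbb I$. By \eqref{piola},
\[
\Div\cT\bS=j\,(\partial_t\bu+\bu\cdot\nabla\bu-\bff)\circ\Phi,\qquad\bn\cdot(\cT\bS)|_\eta\,\bnu_\eta=\tau_\zeta(\bu,p).
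\]
The Gauss formula for $(\cT\bS)^\intercal\bw\in W^{1,6/5}$ and the shell equation for $\zeta$ give
\[
\ip{\Div\cT\bS}\bw+\ip{\cT\bS}{\nabla\bw}+\ip{\partial_t^2\zeta-\Delta\partial_t\zeta+\Delta^2\zeta-g}\theta=0 .
\]
Subtracting this from $\cR$, we obtain
\begin{align*}
\cR&=\ip{\partial_t\bW-j\wt{\partial_t\bu}}\bw+\ip{\bv\cdot\nabla\bW-j\wt\bu\cdot\wt{\nabla\bu}}\bw+\ip{\nabla\bW-\cT\bS}{\nabla\bw}\\
&\quad+\big(\ip{\partial_te-\Delta e}\theta+\ip{\Delta\delta}{\Delta e}\big)+\ip{j\wt\bff-\bff}\bw=:R_1+\dots+R_5 .
\end{align*}
By \eqref{Tt} and \eqref{eb},
\[
|R_1|\lesssim\|\rho\|_{W^{1,3}}\|\partial_t\bu\|_2\|\bw\|_6+\big(\|\partial_t\rho\|_6\|\bu\|_{W^{1,6}}+\|\nabla\partial_t\rho\|_2\|\bu\|_\infty\big)\|\bw\|_2\lesssim AXY .
\]
In $R_2$ we write $\bv=\bw+\bW$ and use \eqref{Wb}:
\begin{align*}
|R_2|&\lesssim\|\nabla\bW\|_2\|\bw\|_4^2+\big(\|\bW\|_3\|\nabla\bW-\wt{\nabla\bu}\|_2+\|\bW-j\wt\bu\|_3\|\nabla\bu\|_2\big)\|\bw\|_6\\
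&\lesssim(AX)^{1/2}Y^{3/2}+AXY .
\end{align*}
Since $\Div\bw=0$, we have $\ip{\wt\bS}{\nabla\bw}=\ip{\wt{\nabla\bu}}{\nabla\bw}$. Hence \eqref{T0} and \eqref{Wb} give
\[
|R_3|\lesssim\big(\|\nabla\bW-\wt{\nabla\bu}\|_2+\|\rho\|_{W^{1,3}}\|\bS\|_6\big)Y\lesssim AXY .
\]
By \eqref{eb}, $|R_4|\lesssim AX^2$. For the last term put $\bF(y,z)=\int_z^{z+\rho}(J\bff)(y,z')\dd z'$. Then
\[
\partial_z\bF=J(j\wt\bff-\bff),\qquad\|\bF\|_2\lesssim\|\delta\|_\infty\|\bff\|_{L^2(\Omega_\ell)},\qquad\big|\bF|_\eta\cdot\bn\big|\lesssim|\delta|f^*,
\]
where the second bound is Young's inequality for convolutions in $z$. Integration by parts in $z$ gives
\[
|R_5|\lesssim\|\bF\|_2\|\nabla\bw\|_2+\|\delta\|_\infty\|f^*\|_2\|\theta\|_2\lesssim AXY+A^2X^2 .
\]

Altogether $|\cR|\le\frac12Y^2+CA^2X^2$. By \eqref{eb} we also have $\|\delta(t)\|_2^2\lesssim\int_0^tX^2$. So \eqref{rel} yields $X^2(t)\lesssim\int_0^tA^2X^2$ for a.e.\ $t<t_1$. As $X$ is bounded, Gr\"onwall's lemma gives $X=0$. Thus $\eta=\zeta$, $\Phi=\mathrm{id}$ and $\bv=\bu$.
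\end{proof}

\begin{remark}\label{rem:matched}
Condition \eqref{force} was used only for $R_5$. Suppose instead that the weak solution is driven by the transported force $\bff\circ\Phi$. Then $R_5=\ip{(j-1)\wt\bff}\bw$, which is at most $C\|\bff\|_{L^2(\Omega_\ell)}X^2$ in modulus. In this case the two solutions coincide for every $\bff$ as in \eqref{data}.
\end{remark}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The extension of $\bv$ by $\partial_t\eta\,\bn$ belongs to $L^\infty L^2\cap L^2H^1$ on $\Omega_\ell$. Apply \eqref{holder} to this extension and to the extension by zero. This gives $\bv\in L^4L^4$, so Proposition \ref{prop:shell} yields \eqref{shellreg}.

Let $(\bW,q,\zeta)$ be the solution from Proposition \ref{prop:lin}, and apply Lemma \ref{lem:rel}(b) with $\xi=\partial_t\zeta$. Testing \eqref{lin} with the admissible pair $(\bw,\theta)$ shows that $\cR=0$. Hence $\bv=\bW$ and $\partial_t\eta=\partial_t\zeta$, so that $\eta=\zeta$. This proves (a), with $\pi=q$. Part (b) now follows from Proposition \ref{prop:ws}.
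\end{proof}

\begin{remark}[The symmetric stress]\label{rem:sym}
Any two admissible pairs satisfy
\[
\ip{(\nabla\bw)^\intercal}{\nabla\bW}=-\ip{(\partial_zJ)|_\eta\,\theta}\xi .
\]
For smooth $\bW$ equal to $b\bn/J$ near the shell, this is \eqref{gauss} applied to $\bw\cdot\nabla\bW$. Such fields are dense, as in the proof of Lemma \ref{lem:rel}. So passing to the stress $\nabla\bv+(\nabla\bv)^\intercal-\pi\mathbb I$ amounts to adding $(\partial_zJ)|_\eta\,\partial_t\eta\in L^2L^2$ to $g$. Part (a) then applies as it stands. In Section \ref{sec:ws} the remainder gains the term $\ip{(\partial_zJ)|_\zeta\,\partial_t\zeta-(\partial_zJ)|_\eta\,\partial_t\eta}\theta$, which is $O(X^2)$ by \eqref{eb}. Thus part (b) holds as well.
\end{remark}

Finally we show that \eqref{force} cannot simply be omitted. A potential force $\nabla\Pi$ acts on the shell through $\Pi|_\eta$. For $\Pi\in H^1$ this need not be a Lipschitz function of $\eta$, and uniqueness fails as in Peano's example.

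\begin{proposition}\label{prop:ex}
Let $\Omega$ be a solid torus of revolution. For small $T$ there are $\bff\in L^2(I\times\R^3)$ and $g\in L^2(I\times\omega)$ such that \eqref{fsi} has two different strong solutions with zero initial data. Both have smooth displacements and satisfy \eqref{serrin}.
\end{proposition}

\begin{proof}
We use the standard parametrisation, in which the reflection in the equatorial plane is $y_2\mapsto-y_2$. Put $d=\sin2\pi y_2$ and
\[
\eta_\pm=\pm t^4d+c(t^4)\cos2\pi y_2 .
\]
Since $\int_\omega J(y,0)\cos2\pi y_2\dd y\ne0$, the implicit function theorem gives a smooth $c$ with $c(0)=0$ and $|\Omega_{\eta_\pm}|=|\Omega|$.

We first solve the unforced Navier--Stokes equations in the prescribed domain $\Omega_{\eta_+}$, with boundary value $\partial_t\eta_+\bn$ and initial value zero. Take $\rho=\chi\eta_+$ and write $\bv_+=E(J_{\eta_+}\partial_t\eta_+)+\cT^{-1}\bu$. This gives a Stokes system for $\bu$ in $\Omega$ with zero boundary values. Its right-hand side consists of a source of size $O(t^2)$, a linear term with small norm for small $T$, and a quadratic term. Maximal $L^2$-regularity \cite{So} and the contraction principle give a solution $(\bv_+,p_+)$ with the regularity \eqref{strong}. Its norm on $(0,t)$ is $O(t^{5/2})$. Let $(\bv_-,p_-)$ be its mirror image, and put
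\[
g_\pm=\partial_t^2\eta_\pm-\Delta\partial_t\eta_\pm+\Delta^2\eta_\pm+\tau_{\eta_\pm}(\bv_\pm,p_\pm),\qquad G=g_+-g_- .
\]
Then $\int_0^t\|G\|_{H^{1/2}}^2\lesssim t^5$. Summing over dyadic intervals gives $\int_It^{-4}\|G\|_{H^{1/2}}^2\dd t<\infty$.

The function $G$ is odd in $y_2$, so $PG$ vanishes where $d=0$. By Hardy's inequality and \eqref{P}, $\|PG/d\|_2\lesssim\|G\|_{H^{1/2}}$. Hence $h=\beta(\kappa\sigma/d)PG$ satisfies $\|h\|_{H^1}\lesssim\|G\|_{H^{1/2}}$. It equals $G$ at $\sigma=0$ and vanishes for $|\sigma|\ge|d|$. Put
\[
\Pi=J^{-1}h\big(t,y,(z-\eta_+)/t^4\big).
\]
Then $\|\Pi\|_{H^1}^2\lesssim t^{-4}\|G\|_{H^{1/2}}^2$, so $\Pi\in L^2H^1(\R^3)$. Moreover $(J\Pi)|_{\eta_+}=G$ and $(J\Pi)|_{\eta_-}=0$. Since $\tau_\eta(0,\Pi)=-(J\Pi)|_\eta$, both triples $(\bv_\pm,\,p_\pm+\Pi,\,\eta_\pm)$ solve \eqref{fsi} with $\bff=\nabla\Pi$ and $g=g_-$. They have the regularity \eqref{strong}, so they satisfy the weak formulation and the energy equality. They also satisfy \eqref{serrin} with $(r,s)=(2,\infty)$.
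\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} G. Avalos, D. McKnight, S. McKnight, \emph{Gevrey regularity for a fluid-structure interaction model}, arXiv:2408.12000.

\bibitem{Br} D. Breit, \emph{Regularity results in 2D fluid-structure interaction}, Math. Ann. 388 (2024); arXiv:2207.14159.

\bibitem{BMSS} D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, \emph{Ladyzhenskaya-Prodi-Serrin condition for fluid-structure interaction systems}, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2307.12273. All statements and numbers quoted here refer to the arXiv version.

\bibitem{BMSS2} D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, \emph{Well-posedness theorems in fluid-structure interaction: perfectly elastic shells}, arXiv:2605.14357.

\bibitem{CMT} S. \v Cani\'c, B. Muha, K. Tawri, \emph{Existence and regularity results for a nonlinear fluid-structure interaction problem with three-dimensional structural displacement}, arXiv:2409.06939.

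\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, \emph{Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate}, J. Math. Fluid Mech. 7 (2005).

\bibitem{ChTr} S. Chen, R. Triggiani, \emph{Proof of extensions of two conjectures on structural damping for elastic systems}, Pacific J. Math. 136 (1989).

\bibitem{Ga00} G. P. Galdi, \emph{An introduction to the Navier--Stokes initial-boundary value problem}, in: Fundamental Directions in Mathematical Fluid Mechanics, Birkh\"auser, 2000.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GrHi} C. Grandmont, M. Hillairet, \emph{Existence of global strong solutions to a beam-fluid interaction system}, Arch. Ration. Mech. Anal. 220 (2016).

\bibitem{GGP} G. Guidoboni, M. Guidorzi, M. Padula, \emph{Continuous dependence on initial data in fluid-structure motions}, J. Math. Fluid Mech. 14 (2012).

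\bibitem{La} O. A. Ladyzhenskaya, \emph{Uniqueness and smoothness of generalized solutions of Navier--Stokes equations}, Zap. Nauchn. Sem. LOMI 5 (1967).

\bibitem{LeRu} D. Lengeler, M. R\r u\v zi\v cka, \emph{Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell}, Arch. Ration. Mech. Anal. 211 (2014).

\bibitem{LMN} Y. Liu, S. Mitra, \v S. Ne\v casov\'a, \emph{Weak solutions and singular limits for a compressible fluid-structure interaction problem with slip boundary conditions}, arXiv:2405.09908.

\bibitem{MRR} D. Maity, J.-P. Raymond, A. Roy, \emph{Maximal-in-time existence and uniqueness of strong solution of a 3D fluid-structure interaction model}, SIAM J. Math. Anal. 52 (2020).

\bibitem{MeNg} P. R. Mensah, P. M. Ngougoue Ngougoue, \emph{Blow-up criteria and weak--strong uniqueness for compressible fluid--viscoelastic shell interactions}, arXiv:2605.04314.

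\bibitem{MNR} B. Muha, \v S. Ne\v casov\'a, A. Rado\v sevi\'c, \emph{On the regularity of weak solutions to the fluid-rigid body interaction problem}, Math. Ann. (2024).

\bibitem{MuSc} B. Muha, S. Schwarzacher, \emph{Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022); arXiv:1906.01962.

\bibitem{Pr} G. Prodi, \emph{Un teorema di unicit\`a per le equazioni di Navier--Stokes}, Ann. Mat. Pura Appl. 48 (1959).

\bibitem{Ra} J.-P. Raymond, \emph{Feedback stabilization of a fluid-structure model}, SIAM J. Control Optim. 48 (2010).

\bibitem{ScSr} S. Schwarzacher, M. Sroczinski, \emph{Weak-strong uniqueness for an elastic plate interacting with the Navier--Stokes equation}, SIAM J. Math. Anal. 54 (2022); arXiv:2003.04049.

\bibitem{Se} J. Serrin, \emph{The initial value problem for the Navier--Stokes equations}, in: Nonlinear Problems, Univ. of Wisconsin Press, 1963.

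\bibitem{So} H. Sohr, \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
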